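\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}[subsection]
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lmm}[dfn]{Lemma}
\numberwithin{equation}{section}

\def \Z {{\mathbb Z}}
\def \R {{\mathbb R}}
\def \cL {{\cal L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator*{\av}{av}
\newcommand{\one}{{\bf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hspace*{2ex} \hfill $\Box$\medskip}
\newcommand{\pf}{\par\noindent{\bf Proof:} }

\title{Tilting the greedy two-choice allocation:\\
a counterexample to the free field conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the greedy allocation on a regular graph, each ball picks a random edge
and joins its less loaded end, ties being decided by a fair coin. Peres
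suggested that the gap between the largest and the smallest load agrees,
up to a logarithmic factor, with that of the Gaussian free field. We
disprove this for graphs of bounded degree. We build regular graphs on $n$
vertices on which the free field has a gap $O(\sqrt{\ln n})$, while the
expected equilibrium gap of the greedy allocation is at least of order
$n/\ln^2 n$. This is a special case of a general result on chains of
asymmetric cells, along which the mean load drops by about $1/6$ per cell.
The same result shows that the worst expected gap at a large fixed degree
is of order $n$, and that the expansion bound of Peres, Talwar and Wieder
is sharp up to its logarithm. The proof rests on a colored coupling that
separates one vertex from the rest of the graph, and it needs no formula
for the equilibrium measure.
\end{abstract}

\section{From the greedy allocation to ratchets on regular graphs}

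\subsection{The gap and the free field}

Let $G=(V,E)$ be a connected simple $d$-regular graph with $n$ vertices.
In the {\em greedy allocation} on $G$ every edge rings at rate $2/d$. At
each ring a ball is added to the less loaded end of the edge, and a fair
coin decides in case of a tie. The loads $h=(h_x)_{x\in V}\in\Z^V$ form a
Markov process with generator
\begin{equation}\label{gen}
\cL f(h)=\sum_{x\in V}\lambda_x(h)\big(f(h+\one_x)-f(h)\big),
\qquad
\lambda_x(h):=1-\frac1d\sum_{y\sim x}\sgn(h_x-h_y),
\end{equation}
where $\sgn 0=0$. Modulo the addition of constants, $h$ converges in law
from any initial condition to a unique equilibrium measure $\pi$ (see
Section~\ref{stat}). The total jump rate is always $n$, so $\pi$ is also
the invariant measure of the chain indexed by the number of balls. The
quality of the allocation is measured by
\begin{equation}
\gap(h):=\max_x h_x-\min_x h_x .
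\end{equation}

The {\em Gaussian free field} on $G$ is the centered Gaussian vector
$(\gamma_x)_{x\in V}$, defined up to an additive constant, for which the
variance of $\gamma_x-\gamma_y$ is the effective resistance between $x$
and $y$. If ${\cal R}(G)$ is the largest of these resistances, the usual
bound on Gaussian maxima gives
\begin{equation}\label{gff}
E[\gap(\gamma)]\leq 2\sqrt{2{\cal R}(G)\ln n}.
\end{equation}
Bansal and Feldheim \cite[Section 1]{BF} record the conjecture that on
general graphs the greedy loads fluctuate like a classical model of
statistical mechanics. They attribute to Peres its precise form: up to a
factor $\ln n$, the gap of $h$ should be that of $\gamma$. Our purpose is
to decide this question.

There is a tempting argument in its favor. If the jumps in (\ref{gen}) are
replaced by a drift and a Brownian noise, the dynamics becomes reversible
for the weight $\exp\{-\frac2d\sum_{xy\in E}|h_x-h_y|\}$. This is a
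gradient field with an even convex potential, and all its increments are
centered. But the replacement creates a symmetry $h\mapsto-h$ that the
allocation does not have. Under $\pi$, what averages to zero over the
edges of a cut is the {\em sign} of $h_x-h_y$. The {\em mean} of
$h_x-h_y$ need not vanish, and means add up along a path. We will show
that this effect can dominate everything else.

\begin{thm}\label{thm1}
There are an integer $d$, constants $c,C>0$, and connected simple
$d$-regular graphs $G$ with an arbitrarily large number $n$ of vertices,
such that ${\cal R}(G)\leq C$ and
\begin{equation}
E[\gap(\gamma)]\leq C\sqrt{\ln n},
\qquad
\pi\Big(\gap(h)\geq c\,\frac{n}{\ln^2 n}\Big)\geq c .
\end{equation}
\end{thm}
\pf see Section~\ref{PT13}.
\medskip

The separation is nearly as large as it can be, since the expected gap
under $\pi$ is at most $d(n-1)/2$ on every connected $d$-regular graph
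(see (\ref{energy}) below).

Let us compare with earlier results. On the complete graph the process is
the two-choice allocation of Azar, Broder, Karlin and Upfal~\cite{ABKU},
whose long-time behavior was analyzed in~\cite{BCSV}. The graphical
version is due to Kenthapadi and Panigrahy~\cite{KP}. At bounded degree,
the general lower bound of~\cite{BF} on the gap is of order $\ln n$. The
largest lower bound that we know at bounded degree is that of
Okechukwu~\cite{Ok}, who proved that the gap on the cycle is at least of
order $\sqrt n$. This is the order of the free field on the cycle. For
the variant in which the two ends of the edge average their loads,
introduced in~\cite{ANS}, Kraizberg~\cite{Kr} proved upper bounds of order
$\sqrt n$ on the cycle and $\ln n$ on the two-dimensional torus, which are
again the free field orders. All these results are consistent with the
conjecture. Finally, Bansal and Feldheim~\cite{BF} gave a non-greedy rule
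with polylogarithmic gap on every connected regular graph of bounded
degree. The large gap of Theorem~\ref{thm1} is therefore produced by the
greedy rule itself.

\subsection{A general construction}\label{constr}

Take integers $a,b\geq2$ and a multiple $q$ of $2ab$, and set
\begin{equation}
d:=q^4,\qquad d_0:=d-b-1-2abq .
\end{equation}
A {\em module} is the graph made of the following pieces.
\begin{itemize}
\item
A {\em pool} of $d/a$ vertices, with no edge between them.
\item
$b$ {\em short probes} and $b$ {\em long probes}, which are single
vertices. A short probe is joined to the whole pool. The pool is split
into $b$ equal blocks, and each long probe is joined to its own block. We
write $S(p)$ for the set of pool neighbors of a probe $p$. Thus
$|S(p)|=\epsilon_pd$, with $\epsilon_p:=1/a$ if $p$ is short and
$\epsilon_p:=1/(ab)$ if $p$ is long.
\item
For each probe $p$, a family of $q^2$ {\em floats}. Put
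$k_p:=(1-\epsilon_p)q^2-2$, an even number. A float of $p$ is a complete
graph on $d+1$ vertices, minus a matching that covers $q^3+k_p$ vertices.
Among these vertices, $k_p$ are joined to $p$. Each of the other $q^3$ is
joined to one pool vertex by an edge called an {\em anchor}. The anchors
are spread evenly, so that each pool vertex receives $2abq$ of them.
\item
For each pool vertex, $d_0$ new {\em bulk} vertices joined to it.
\end{itemize}
At this stage pool and float vertices have degree $d$, probes have degree
$d-2q^2$ and bulk vertices have degree $1$.

A {\em cell} of width $W\geq q^7$ consists of $W$ modules and of a simple
$(d-1)$-regular graph on the set $B$ of all their bulk vertices. We
require that each $T\subset B$ with $|T|\leq|B|/2$ be joined to
$B\setminus T$ by at least $d|T|/4$ edges. Bollob\'as~\cite{Bo} proved
that a large random $r$-regular graph has, with high probability,
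isoperimetric number at least $r/2-O(\sqrt r)$. Since $|B|$ is even, for
large $q$ cells exist for every $W$ beyond some $W_0(a,b,q)$.

\begin{dfn}
A {\em ratchet} of length $L\geq2$ and width $W$ is obtained as follows
from $L$ cells of width $W$, with vertex sets $V_1,\dots,V_L$.
\begin{itemize}
\item[(i)]
Label the probes of each kind in each cell by $\Z/bW\Z$. For $i<L$, join
the short probe $j$ of $V_i$ to the long probes $j\pm1,\dots,j\pm q^2$ of
$V_{i+1}$. These edges are the {\em links}. By the same rule, join the
long probes of $V_1$ to each other, and the short probes of $V_L$ to each
other.
\item[(ii)]
Perform any number of {\em switches}. A switch deletes an edge $xx'$
inside the bulk of one cell and an edge $yy'$ inside the bulk of another,
and it adds the two {\em shunts} $xy$ and $x'y'$. The deleted edges must
form a matching. For each $i<L$, at most $W$ shunts may leave
$V_1\cup\dots\cup V_i$.
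\end{itemize}
\end{dfn}

A ratchet is connected, simple and $d$-regular. We write $\av$ for the
arithmetic mean and $\bar h_A:=\av_{x\in A}h_x$. With $S_i$ the set of
pool vertices of $V_i$, the {\em slope} of a configuration is
\begin{equation}
X:=\frac{\bar h_{S_1}-\bar h_{S_L}}{L-1}.
\end{equation}
Denoting by $[\,\cdot\,]^+$ the positive part, we will prove:

\begin{thm}\label{thm2}
For each $\eta>0$ there are $a$, $b$, $m$ and $q_0$ such that, on every
ratchet with parameters $a$, $b$ and $q\geq q_0$,
\begin{equation}
\Big|\pi(X)-\frac16\Big|\leq\eta,
\qquad
\pi\big([X-m]^+\big)\leq\eta .
\end{equation}
\end{thm}
\pf see Section~\ref{PT2}.
\medskip

What matters here is that $q_0$, and thus the degree, depends neither on
the length, nor on the width, nor on the shunts.

The proof follows this picture. The bulk and the pools of a cell stay
within a distance of order one of their common mean. The floats wander at
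a distance of order $q$, half of them above and half below, so that their
effects on a probe cancel. A probe is then a Poisson process with a weak
pull, of strength $\epsilon_p$, toward its pool. Such a process lies on
average $1/6$ {\em below} the pool. A long probe is spread over a much
larger range than a short one. It must beat half of the time both its own
pool and the short probes of the previous cell, and this forces these two
to have nearly the same mean. Each pool is thus about $1/6$ below the
previous one.

Shunts serve a different purpose. The current through an edge is bounded,
however large the difference of loads at its ends. A few long shunts can
therefore make all the resistances small without reducing the slope.

\subsection{Between expanders and paths}

Let $e(T)$ be the number of edges leaving $T\subset V$, and let
$\beta:=\min e(T)/(d|T|)$, the minimum being over $0<|T|\leq n/2$. Peres,
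Talwar and Wieder~\cite{PTW} proved that the gap is $O(\beta^{-1}\ln n)$.
On the cycle this bound is $n\ln n$, against a free field prediction of
$\sqrt n$, so one might expect that the power of $\beta$ can be improved
at bounded degree. Ratchets without shunts show that it cannot, in the
whole range from $\beta$ of order $1/n$ to $\beta$ of order one.

\begin{thm}\label{thm3}
There are integers $d,n_0,W_0$ and constants $c,C>0$ such that, for all
$L\geq2$ and $W\geq W_0$, some connected simple $d$-regular graph with
$n=n_0WL$ vertices satisfies
\begin{equation}
\frac cL\leq\beta\leq\frac CL,
\qquad
\pi\Big(\gap(h)\geq\frac c\beta\Big)\geq c .
\end{equation}
In particular, for $W=W_0$ the expected gap is of order $n$.
\end{thm}
\pf see Section~\ref{PT13}.

\subsection{Last remarks and origin of the method}

The obstacle in proving Theorem~\ref{thm2} is that $\pi$ is neither
reversible nor explicit, while we need a mean load up to a small additive
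error. We get around it with the idea that Gaudilli\`ere and
Reygner~\cite{GR} used to sample the Fermi statistics. They color blue
the particles common to two coupled configurations and red the others,
and they use a monotonicity of the rates to ensure that red particles
never multiply. Their estimates are then uniform over the disorder. Here
the second configuration is the allocation with one probe removed, and
the role of the disorder is played by the unknown state of the rest of
the graph. The coloring turns the probe into a birth process in an
independent environment, for which we can prove a local limit theorem.

The other tools are classical as well. Order-preserving couplings are
standard for particle systems~\cite{Li}. Removing one server to study it
in the field of the others is the cavity method, used for load balancing
in~\cite{BLP}. The name ratchet comes from the physics of transport
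induced by noise in asymmetric media~\cite{Re}, and the mechanism is a
relative of nontransitive dice.

Our proof uses compactness and gives no explicit value of $d$. We do not
know whether $d=3$ is possible. We also stress that the asymmetry of the
cells is essential to the argument, which says nothing against the free
field prediction on cycles or tori.

\section{Proof of Theorem 2}\label{PT2}

\subsection{Stationarity}\label{stat}

By (\ref{gen}) we have $0\leq\lambda_x\leq2$ and, for any $A\subset V$,
\begin{equation}\label{flux}
|A|\,\cL\bar h_A=\sum_{x\in A}\lambda_x
=|A|-\frac1d\sum_{x\in A,\ y\notin A,\ y\sim x}\sgn(h_x-h_y).
\end{equation}

\begin{lmm}\label{drift}
Suppose that each $T\subset A$ with $|T|\leq|A|/2$ is joined to
$A\setminus T$ by at least $\alpha d|T|$ edges, and that each vertex of
$A$ has at most $\kappa d$ neighbors outside $A$. Put
$\tilde h_x:=h_x-\bar h_A$. For every odd $r\geq1$ there is a constant
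$C_r$ such that
\[
\cL\av_{x\in A}\tilde h_x^{r+1}
\leq-(r+1)(2^{1-2r}\alpha-2\kappa)\av_{x\in A}|\tilde h_x|^r
+C_r\av_{x\in A}\big(1+|\tilde h_x|^{r-1}\big).
\]
\end{lmm}
\pf Put $f_x:=\tilde h_x^r$. A ball at $x\in A$ adds $\one_x-1/|A|$ to
$\tilde h$. By Taylor's formula, the left hand side is at most the last
term plus
$(r+1)\av_{x\in A}(\lambda_x-1)(f_x-\bar f_A)$.
Since $f_x$ is increasing in $h_x$,
\[
\sum_{x\in A}(\lambda_x-1)(f_x-\bar f_A)
\leq-\frac1d\sum_{xy\in E,\ x,y\in A}|f_x-f_y|+2\kappa\sum_{x\in A}|f_x| .
\]
Let $t$ be a median of $\tilde h$ on $A$. Applying the expansion
hypothesis to the level sets of $f$, we get
\[
\frac1d\sum_{xy\in E,\ x,y\in A}|f_x-f_y|
\geq\alpha\sum_{x\in A}|\tilde h_x^r-t^r|
\geq2^{1-r}\alpha\sum_{x\in A}|\tilde h_x-t|^r .
\]
The last sum is at least $2^{-r}\sum_{x\in A}|\tilde h_x|^r$, because
$\tilde h$ has mean zero on $A$. \qed

For $A=V$ the lemma applies with $\kappa=0$ and some $\alpha>0$. Moreover
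a flat configuration can be reached from any other, by adding balls to
vertices of minimal load. The Foster--Lyapunov criterion then gives the
existence and uniqueness of $\pi$, the convergence to $\pi$, and the
finiteness of all the moments of $h-\bar h_V$. Hence $\pi(\cL f)=0$ for
every {\em test function} $f$, by which we mean a function of $h-\bar h_V$
with polynomial growth. For $f=\sum_x(h_x-\bar h_V)^2$ this gives
\begin{equation}\label{energy}
\pi(\gap)\leq\sum_{xy\in E}\pi(|h_x-h_y|)=\frac{d(n-1)}2 .
\end{equation}

\smallskip\noindent
{\bf N.B.} {\em In the rest of Section~\ref{PT2} we fix $a$, $b$ and an
arbitrary sequence of ratchets with $q\to\infty$. Inequalities are claimed
for $q$ large enough. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this
limit and may depend on $a$ and $b$. The constants $C$ and $C_r$, which
may change from line to line, do not depend on $a$ or $b$.}
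\smallskip

Let $B_j$ be the bulk of $V_j$. We call $A_j:=B_j\cup S_j$ the {\em core}
of $V_j$, and we set
\[
M_j:=\bar h_{A_j},\qquad z_y:=h_y-M_j\quad(y\in V_j).
\]
We have $|A_j|\geq d_0|S_j|\geq q^{14}$, and $O(q)|S_j|$ edges leave
$A_j$. By (\ref{flux}), and since the martingale part of $M_j$ has
variance at most $2t/|A_j|$ at time $t$,
\begin{equation}\label{slowM}
\cL M_j=1+O(q^{-7}),
\qquad
\|M_j(t)-M_j(0)-t\|_2=O\big((1+t)q^{-7}\big)
\end{equation}
for any initial law.

We now choose some random {\em marks}, independently of the process: a
uniform $i\in\{1,\dots,L-1\}$, then a uniform link $uv$ with $u\in V_i$
and $v\in V_{i+1}$, then uniform vertices $x\in S(u)$ and $x'\in S(v)$.
So $\epsilon_u=1/a$ and $\epsilon_v=1/(ab)$. Given $i$, the vertices $x$
and $x'$ are uniform in $S_i$ and $S_{i+1}$. From now on $E$ and
$\|\cdot\|_2$ refer to the marks and the stationary process, and test
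functions may depend on the marks. Telescoping gives
\begin{equation}\label{tele}
X=E[h_x-h_{x'}\,|\,h].
\end{equation}
We set
\[
D:=M_i-M_{i+1},\qquad\sigma:=\sgn(h_u-h_v).
\]

We have no uniform bound on $D$ yet, so we will need our estimates also
under a size-biased law. Let $w$ be either $1$ or $1+|D|$. We write $P_w$
and $E_w$ for the law and the expectation obtained by giving to the marks
and to $h(0)$ the density $w/E[w]$. When no time is specified, a quantity
is evaluated at time $0$. Since $D$ moves slowly, $P_w$ is almost
stationary:

\begin{lmm}\label{slow}
For every test function $f$ and every $1$-Lipschitz $\varphi:\R\to\R$,
\begin{align}
|E[\varphi(D)\cL f]|&=O(q^{-7})\big(\|f\|_2+\|\cL f\|_2\big),
\label{slow1}\\
|E_w[f(h(t))]-E_w[f]|&=O\big((1+t)q^{-7}\big)\|f\|_2 .
\label{slow2}
\end{align}
\end{lmm}
\pf By stationarity,
\[
E[\varphi(D(0))f(h(t))]-E[\varphi(D)f]
=E\big[\big(\varphi(D(0))-\varphi(D(t))\big)f(h(t))\big],
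\]
which is $O((1+t)q^{-7})\|f\|_2$ by (\ref{slowM}). As $E[w]\geq1$, this
gives (\ref{slow2}). To get (\ref{slow1}), apply the same estimate to $f$
and to $\cL f$ in the identity
\[
E\big[\varphi(D(0))\big(f(h(1))-f(h(0))\big)\big]
=\int_0^1E[\varphi(D(0))\cL f(h(t))]\,dt .
\]
\qed

\subsection{Moments and currents}

For a float $F\subset V_j$ we put $Z_F:=(\bar h_F-M_j)/q$.

\begin{lmm}\label{mom}
Let $j$ be $i$ or $i+1$, and let $F$ range over the floats of $V_j$. For
every $r\geq1$, each of
\[
\av_{y\in A_j}|z_y|^r,\qquad
\av_F\av_{y\in F}|h_y-\bar h_F|^r,\qquad
\av_{y\in S_j}|z_y|^r,\qquad
\av_F|Z_F|^r
\]
has $P_w$-expectation at most $C_r$. Also $E[\av_p|z_p|^3]\leq Cq^3$,
where $p$ ranges over the probes of $V_j$.
\end{lmm}
\pf We may assume that $r\geq3$ is odd. We first take $w=1$, so that
$E[\cL f]=0$ for all test functions.

{\em Cores and floats.} If $T\subset A_j$ and $|T\cap B_j|\leq|B_j|/2$,
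the number of edges between $T$ and $A_j\setminus T$ is at least
\[
(d/4-1)|T\cap B_j|+d_0|T\cap S_j|-|T\cap B_j|\geq d|T|/5 .
\]
Otherwise the same bound applies to $A_j\setminus T$. So
Lemma~\ref{drift} holds for $A_j$ with $\alpha=1/5$ and $\kappa=o(1)$. It
also holds for each float with the same constants. This gives the first
two bounds.

{\em Pools and probes.} Let $y\in V_j$ and let $N\subset V_j$ be a set of
at least $0.9d$ neighbors of $y$. If $y'\in N$ and $|z_{y'}|<|z_y|$, then
$\sgn(h_y-h_{y'})=\sgn z_y$. Hence
\[
z_y^r(\lambda_y-1)\leq-0.8|z_y|^r+\frac2d\sum_{y'\in N}|z_{y'}|^r .
\]
Since $\cL z_y^{r+1}\leq(r+1)z_y^r(\lambda_y-\cL M_j)+C_r(1+|z_y|^{r-1})$,
we get from (\ref{slowM})
\begin{equation}\label{follow}
\cL z_y^{r+1}\leq-|z_y|^r+C_r+C_r\av_{y'\in N}|z_{y'}|^r .
\end{equation}
For $y\in S_j$ we take for $N$ the set of its bulk neighbors. These sets
partition $B_j$, so the third bound follows from the first.

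{\em Positions of the floats.} Put $G_F:=-q^6\cL Z_F$. By (\ref{flux})
and (\ref{slowM}),
\begin{equation}\label{GF}
G_F=\av_e\,\sgn(h_y-h_{y'})+O(1/q),
\end{equation}
where $e=yy'$ ranges over the anchors of $F$, with $y\in F$ and
$y'\in S_j$. With $\chi_e:=|h_y-\bar h_F|+|z_{y'}|$ we deduce
\begin{equation}\label{GF2}
|G_F-\sgn Z_F|\leq2\av_e\one_{\{\chi_e\geq q|Z_F|\}}+O(1/q).
\end{equation}
The anchors cover a fraction at least $1/(2q)$ of each float, and they are
spread evenly over $S_j$. So the second and third bounds give
\begin{equation}\label{chi}
E_w\Big[\av_F\av_e\chi_e^r\Big]\leq C_rq .
\end{equation}
The process $Z_F$ jumps by $1/(q(d+1))$ at rate $(1+o(1))(d+1)$, and by
$-1/(q|A_j|)$ at rate at most $2|A_j|$. Taylor's formula and (\ref{GF2})
then give
\begin{align*}
q^6\cL Z_F^{r+1}&\leq-(r+1)Z_F^rG_F+C_r(1+|Z_F|^{r-1})\\
&\leq-|Z_F|^r+C_r+C_r\av_e(\chi_e/q)^r ,
\end{align*}
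and the fourth bound follows.

For a probe $p$ we use (\ref{follow}) with $r=3$ and with $N$ the set of
its pool and float neighbors. A float neighbor has
$z_y=qZ_F+h_y-\bar h_F$, and the neighbors of $p$ make up a fraction at
least $1/(4q^2)$ of each of its floats. This gives the bound $Cq^3$.

For $w=1+|D|$ we use the same four drift inequalities, in the same order.
By the case $w=1$, each of the four averaged test functions $f$ satisfies
$\|f\|_2+\|\cL f\|_2=O(1)$. Then (\ref{slow1}) gives
$q^6E_w[\cL f]=o(1)$, which can replace $E[\cL f]=0$. \qed

We will use these bounds for averages restricted to the probes of one
kind, or to their floats. This costs at most a factor $2$.

\begin{prp}\label{balance}
$E[\sigma]=o(1)$ and $E[D\sigma]\leq o(1)\,E[1+|D|]$.
\end{prp}
\pf Two consecutive cells are joined by $\Lambda:=2bWq^2$ links. For
$A=V_1\cup\dots\cup V_j$, formula (\ref{flux}) and the test function
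$\bar h_A-\bar h_V$ show that the expected signs along the edges leaving
$A$ sum to zero. At most $W$ of these edges are shunts, so
$|E[\sigma]|\leq W/\Lambda=o(1)$.

Next take $f=\frac12\sum_j|V_j|(\bar h_{V_j}-\bar h_V)^2$. The second
order terms in $\cL f$ add up to $(L-1)/2$, so $\pi(\cL f)=0$ reads
\[
\sum_{j<k}\ \sum_{y\in V_j,\ y'\in V_k,\ y\sim y'}
\pi\Big((\bar h_{V_j}-\bar h_{V_k})\sgn(h_y-h_{y'})\Big)=\frac{d(L-1)}2 .
\]
For a shunt we bound $|\bar h_{V_j}-\bar h_{V_k}|$ by
$\sum_{j\leq l<k}|\bar h_{V_l}-\bar h_{V_{l+1}}|$. Dividing by
$\Lambda(L-1)$ and setting $\hat D:=\bar h_{V_i}-\bar h_{V_{i+1}}$, we get
\[
E[\hat D\sigma]\leq\frac d{2\Lambda}+\frac W\Lambda E|\hat D| .
\]
Floats and probes make up a fraction $O(q^{-2})$ of a cell. By
Lemma~\ref{mom}, the mean of $|z_y|$ over their vertices has expectation
$O(q)$. So $E|\hat D-D|=O(1/q)$, and the result follows. \qed

\subsection{Walkers pulled toward a moving point}

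Floats and probes will both be compared with the diffusion
\begin{equation}\label{sde}
dZ=-\sgn(Z)\,dt+dB,
\end{equation}
where $B$ is a standard Brownian motion. As its drift is bounded, this
equation has a unique strong solution \cite[Section 5.5]{KS}. The
solution is a positive recurrent one-dimensional diffusion, with invariant
probability $\nu(dz)=e^{-2|z|}dz$. Its law converges to $\nu$, uniformly
over starting points in a compact set. In this subsection the limits are
those specified in each statement.

\begin{lmm}\label{diff}
Let $Z^k(t)=Z^k(0)-\int_0^tG^k(s)\,ds+N^k(t)$, $k\geq1$, be adapted
processes in $\R$ or in $\R^2$. Assume that, as $k\to\infty$:
\begin{itemize}
\item[(i)] $Z^k(0)$ converges in law;
\item[(ii)] $N^k$ is a square integrable martingale, its jumps are bounded
by constants that tend to $0$, and its predictable bracket at time $t$
tends in probability to $t$ times the identity;
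\item[(iii)] in each coordinate $|G^k|\leq1+o(1)$ and, for all
$T,\eta>0$, the integral
$\int_0^T|G^k-\sgn Z^k|\one_{\{|Z^k|>\eta\}}ds$ tends to $0$ in
probability.
\end{itemize}
Then $Z^k$ converges in law to a process whose coordinates solve
(\ref{sde}), with Brownian motions that are independent of each other and
of the starting point.
\end{lmm}
\pf By (ii) and the martingale central limit theorem
\cite[Theorem 7.1.4]{EK}, $N^k$ converges to a standard Brownian motion
$B$. This remains true conditionally on events of time $0$ whose
probabilities stay away from zero, so $B$ is independent of the limiting
starting point. The integrals of $G^k$ are uniformly Lipschitz, hence
tight. By (iii), each coordinate of a limit point has the form
$Z=Z(0)-\int G+B$, with $|G|\leq1$ and $G=\sgn Z$ almost everywhere on
$\{Z\neq0\}$. Let $\tilde Z$ solve (\ref{sde}) with the same $B$ and the
same starting point. Then $Z-\tilde Z$ is Lipschitz, and the derivative of
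its square is $-2(Z-\tilde Z)(G-\sgn\tilde Z)\leq0$. So $Z=\tilde Z$. \qed

\begin{lmm}\label{walker}
Let $0<\epsilon\leq1/2$. Let $Y$ be a process on $\Z$ that jumps from $y$
to $y+1$ at rate $1-\epsilon g_s(y)$ at time $s$, where $Y(0)$ and the
measurable function $g$ are deterministic and $|g|\leq1$.
\begin{itemize}
\item[(i)] $P(Y(t)=y)\leq C\epsilon$ for all $y$ and all
$t\geq\epsilon^{-2}$.
\item[(ii)] For all $K,\eta>0$ there are $T\geq2$ and $\epsilon_0>0$ with
the following property. Let $\epsilon\leq\epsilon_0$, $t=T\epsilon^{-2}$
and $\ell\in\R$. If $|Y(0)-\ell|\leq K/\epsilon$ and
\begin{equation}\label{env}
\frac1t\int_0^t\ \sup_{y:\,|y-\ell-s|>\epsilon^{-1/2}}
|g_s(y)-\sgn(y-\ell-s)|\,ds\leq\epsilon^{1/4},
\end{equation}
then $|P(Y(t)=y)-\epsilon|\leq\eta\epsilon$ for all integers $y$ with
$|y-\ell-t|\leq\epsilon^{-1/2}$.
\end{itemize}
\end{lmm}
\pf Let $\mu_t$ be the law of $Y(t)$ and let $\Pi_s$ be the Poisson law of
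mean $s$. With $\nabla f(y):=f(y-1)-f(y)$, the forward equation is
$\partial_t\mu_t=\nabla\mu_t-\epsilon\nabla(g_t\mu_t)$. Hence
\begin{equation}\label{duh}
\mu_{t_0+s}=\Pi_s*\mu_{t_0}
-\epsilon\int_0^s\nabla\Pi_{s-s'}*(g\mu)_{t_0+s'}\,ds' .
\end{equation}
Poisson laws are unimodal, so
$\|\nabla\Pi_s\|_1=2\|\Pi_s\|_\infty\leq C/\sqrt s$. By (\ref{duh}), the
finite number $U:=\sup_{0<s\leq s_0}\sqrt s\,\|\mu_{t_0+s}\|_\infty$
satisfies $U\leq C+C\epsilon\sqrt{s_0}\,U$. Taking for $s_0$ a small
constant times $\epsilon^{-2}$, and $t_0=t-s_0$, we get (i).

For (ii), take $0<\theta\leq1$ and $s=\theta\epsilon^{-2}$. By (i) and
(\ref{duh}),
$\|\mu_t-\Pi_s*\mu_{t-s}\|_\infty\leq C\epsilon\sqrt\theta$.
Let $\phi_\theta$ be the centered Gaussian density of variance $\theta$,
and put
$Z^\epsilon(r):=\epsilon(Y(r\epsilon^{-2})-\ell-r\epsilon^{-2})$. By the
local limit theorem for Poisson laws, as $\epsilon\to0$ and uniformly for
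$|y-\ell-t|\leq\epsilon^{-1/2}$,
\[
\big|\epsilon^{-1}\mu_t(y)-E[\phi_\theta(Z^\epsilon(T-\theta))]\big|
\leq C\sqrt\theta+o(1).
\]
We also have $|\nu(\phi_\theta)-1|\leq2\sqrt\theta$. Choose $\theta$ with
$(C+2)\sqrt\theta\leq\eta/3$. Then choose $T$ such that the solution of
(\ref{sde}) satisfies
$|E[\phi_\theta(Z(T-\theta))]-\nu(\phi_\theta)|\leq\eta/3$
for all starting points in $[-K,K]$. If no $\epsilon_0$ were suitable,
there would be counterexamples with $\epsilon\to0$ and $Z^\epsilon(0)$
convergent. By (\ref{env}), Lemma~\ref{diff} applies to them on $[0,T]$,
and this is a contradiction. \qed

\subsection{The floats exert no force}

For a probe $p\in V_j$ and $t\in\R$ we put
\[
\Gamma_p(t):=\frac1d\sum_{y\sim p,\ y\notin S(p)}\sgn(M_j+t-h_y).
\]
This is a non-decreasing function of $t$, bounded by $1$, and
\begin{equation}\label{rate}
\lambda_p=1-\epsilon_p\av_{y\in S(p)}\sgn(h_p-h_y)-\Gamma_p(z_p).
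\end{equation}

\begin{prp}\label{force}
Let $p$ be $u$ or $v$. For each fixed $K>0$,
\[
P_w(|z_p|\geq K/\epsilon_p)\leq C/K+o(1),
\qquad
E_w|\Gamma_p(z_p)|=o(1).
\]
\end{prp}
\pf Add to the marks a uniform pair $F,F'$ of distinct floats of $p$, and
consider the process $(Z_F,Z_{F'})(q^6t)$ under $P_w$. Its initial law is
tight by Lemma~\ref{mom}. The jumps and rates listed after (\ref{chi})
give condition (ii) of Lemma~\ref{diff}. Indeed, the only common jumps of
the two coordinates come from the core, and they contribute
$O(q^4/|A_j|)=o(1)$ to the bracket. By (\ref{slow2}), the laws of the
marks and the configuration at the times $0$ and $q^6t$ differ by $o(1)$
in total variation, uniformly for bounded $t$. Together with (\ref{GF}),
(\ref{GF2}) and (\ref{chi}), this gives condition (iii). It also shows
that every limit point of the initial law is invariant for two independent
copies of (\ref{sde}). So $(Z_F,Z_{F'})$ converges in law to
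$\nu\otimes\nu$. Averaging over the floats of $p$, we obtain
\[
E_w\Big[\Big(\av_F\,\sgn Z_F\Big)^2\Big]
\leq q^{-2}+\big|E_w[\sgn Z_F\sgn Z_{F'}]\big|=o(1).
\]
If $y$ is a uniform neighbor of $p$ in $F$, then
$E_w|h_y-\bar h_F|^3\leq Cq^2$, so $z_y/q-Z_F$ tends to $0$ in
probability. As $\nu$ has no atom, for fixed $t$ we have
$\sgn(t-z_y)=-\sgn Z_F$ with probability $1-o(1)$. The edges from $p$ to
other probes contribute at most $2q^{-2}$ to $\Gamma_p$. We conclude that
\begin{equation}\label{Gt}
E_w|\Gamma_p(t)|=o(1)\quad\mbox{for each fixed }t.
\end{equation}

Now put $R:=K/\epsilon_p$ and $f(z):=\sqrt{z^2+R^2}$. Then
$|f'(z)|\leq\min(1,|z|/R)$ and $0\leq f''\leq1/R$. By monotonicity
$f'(z_p)\Gamma_p(z_p)\geq-|\Gamma_p(0)|$. For $y\in S(p)$ we have
$f'(z_p)\sgn(h_p-h_y)\geq|f'(z_p)|-2|z_y|/R$. Therefore
\[
\cL f(z_p)\leq-\epsilon_p|f'(z_p)|+|\Gamma_p(0)|
+\frac CR\Big(1+\av_{y\in S(p)}|z_y|\Big)+o(1).
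\]
Since $\|z_p\|_2=O(q)$, (\ref{slow1}) gives $E_w[\cL f(z_p)]=o(1)$. Hence
$E_w|f'(z_p)|\leq C/K+o(1)$, which implies the first claim. In particular
$z_p$ is tight. The second claim follows from this, from (\ref{Gt}) and
from the monotonicity of $\Gamma_p$. \qed

We can now pass to the limit. We write
\begin{gather*}
z:=z_u,\qquad\xi:=z_x,\qquad z':=z_v,\qquad\xi':=z_{x'},\\
J:=z-\xi,\qquad J':=z'-\xi',\qquad\Delta:=z+D-\xi'=h_u-h_{x'},\\
s:=\sgn J,\qquad s':=\sgn J',\qquad\tau:=D/(1+|D|).
\end{gather*}
Note that $\sigma=\sgn(\Delta-J')$. The vector $(z,\xi,z',\xi',D)$ lies in
the closed subset of $\R^4\times[-\infty,+\infty]$ on which $J,J'\in\Z$
and $\Delta\in\Z\cup\{\pm\infty\}$. The functions $s$, $s'$, $\sigma$ and
$\tau$ are continuous on this set. By Lemma~\ref{mom} and
Proposition~\ref{force} the law of the vector is tight. We pass to a
subsequence along which it converges under both $P_1$ and $P_{1+|D|}$. We
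denote by $\la\cdot\ra_0$ and $\la\cdot\ra_1$ the two limiting
expectations, in this order, and by $\la\cdot\ra$ either of them. By
Lemma~\ref{mom},
\begin{equation}\label{ximom}
\la|\xi|^r+|\xi'|^r\ra\leq C_r .
\end{equation}

\begin{prp}\label{limit}
For every $f:\R\to\R$ with a bounded Lipschitz derivative,
\begin{equation}\label{ident}
\big\la(1-\epsilon_us)(f(z+1)-f(z))-f'(z)\big\ra=0 .
\end{equation}
Moreover $\la s\ra=0$, $\la\sigma+s'\ra_0=0$ and
$\la\tau(\sigma+s')\ra_1\leq0$.
\end{prp}
\pf By (\ref{slowM}),
$\cL f(z_u)=\lambda_u(f(z_u+1)-f(z_u))-f'(z_u)+o(1)$. The
$P_w$-expectation of this quantity is $o(1)$ by (\ref{slow1}). With
(\ref{rate}) and Proposition~\ref{force} we obtain (\ref{ident}), and
$f(z)=z$ gives $\la s\ra=0$. In the same way, (\ref{slow1}) applied to the
test function $z_v$, with $\varphi=1$ and then $\varphi(D)=D$, gives
$E[s']=o(1)$ and $E[Ds']=o(1)E[1+|D|]$. So
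$\la s'\ra_0=\la\tau s'\ra_1=0$, and Proposition~\ref{balance} completes
the proof. \qed

\subsection{Red and blue balls}

Let $p$ be a probe. We realize the process $h$ with three independent
families of Poisson clocks.
\begin{itemize}
\item
Each edge that does not contain $p$ has a clock of rate $2/d$, with a fair
coin for each ring, and it acts by the greedy rule.
\item
Each neighbor $y$ of $p$ has an extra clock of rate $2/d$. When it rings,
$y$ receives a ball with probability $(1-\sgn(h_y-h_p))/2$.
\item
The vertex $p$ has a clock of rate $2$, with a uniform variable
$U\in[0,2]$ for each ring. It receives a ball if $U\leq\lambda_p(h)$.
\end{itemize}
Each vertex receives balls at the rate prescribed by (\ref{gen}), so $h$
is the greedy allocation. Let $h^\circ$ be the process on
$V\setminus\{p\}$ that has the same initial loads and uses only the first
family, with the same coins. Outside $p$, we call {\em blue} the balls of
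$h$ that are also present in $h^\circ$, and {\em red} the others.

\begin{lmm}\label{color}
At all times $h\geq h^\circ$ on $V\setminus\{p\}$. For any initial
condition, any $y\neq p$ and any $t\geq0$,
\[
P\big(h_y(t)\neq h_y^\circ(t)\big)\leq2(t+t^2)/d .
\]
\end{lmm}
\pf The extra clocks only increase $h$. A ring of an edge $yy'$ could
destroy the order at $y$ only if $h_y=h^\circ_y$ and $h^\circ$ sends the
ball to $y$. But then $h_y=h^\circ_y\leq h^\circ_{y'}\leq h_{y'}$. If
$h_y=h_{y'}$, there is a tie in both configurations and the common coin
points to $y$. So $h$ also sends the ball to $y$, and the order is
preserved.

A ring of the first family adds one ball to each configuration. Since they
are ordered, it leaves unchanged the number
$\rho=\sum_{y\neq p}(h_y-h^\circ_y)$ of red balls. Thus only the extra
clocks create red balls, and $E[\rho(t)]\leq2t$. A vertex with no red ball
can get one only through its extra clock, or through an edge whose other
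end carries a red ball. This happens at rate at most $2(1+\rho)/d$, and we
integrate over $[0,t]$. \qed

For either limit law and $k\in\Z$ we define
\[
Q_k:=\epsilon_u^{-1}\la\one_{\{J=k\}}\,|\,\xi\ra,
\qquad
Q'_k:=\epsilon_v^{-1}\la\one_{\{J'=k\}}\,|\,z,\xi,\xi',D\ra .
\]

\begin{prp}\label{flat}
Almost surely $Q_k\leq C$ and $Q'_k\leq C$ for all $k$. There is a
function $\delta$, which does not depend on $a$, $b$ or the sequence of
ratchets, such that $\delta(\epsilon)\to0$ as $\epsilon\to0$ and
\begin{align*}
\la|Q_k-1|\ra&\leq\delta(\epsilon_u)
&&\mbox{for }|k|\leq\epsilon_u^{-1/4},\\
\la|Q'_k-1|\ra&\leq\delta(\epsilon_v)
&&\mbox{for }|k|\leq\epsilon_v^{-1/4}.
\end{align*}
\end{prp}
\pf We treat $Q'_k$, and we write $\epsilon=\epsilon_v$ and
$\omega=(z,\xi,\xi',D)$. The proof for $Q_k$ is the same, with $u$ in
place of $v$ and $\omega=\xi$.

We use the coupling with $p=v$, under $P_w$. Put
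\[
g_t(k):=\av_{y\in S(v)}\sgn(k-h^\circ_y(t)).
\]
Let $Y$ start from $h_v(0)$ and increase by one at each ring of the clock
of $v$ for which $U\leq1-\epsilon g_t(Y)$. Let ${\cal G}$ be the
$\sigma$-field generated by the marks, $h(0)$ and $h^\circ$. The clock of
$v$ is independent of ${\cal G}$. Given ${\cal G}$, the process $Y$ is
therefore as in Lemma~\ref{walker}.

Fix $t\geq\epsilon^{-2}$, independent of $q$. By (\ref{rate}), as long as
$Y=h_v$ these two processes separate at rate at most
\[
|\Gamma_v(z_v)|+2\av_{y\in S(v)}\one_{\{h_y\neq h^\circ_y\}} .
\]
By Proposition~\ref{force}, (\ref{slow2}) and Lemma~\ref{color}, the
expectation of this rate is $o(1)$, uniformly on $[0,t]$. So
$Y(t)=h_v(t)$ with probability $1-o(1)$.

Let $\omega^\circ$ be computed like $\omega(t)$, but with $h^\circ(t)$ in
place of $h(t)$ and $M_j(0)+t$ in place of $M_j(t)$. This vector is
${\cal G}$-measurable, and $\omega(t)-\omega^\circ$ tends to $0$ in
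probability by Lemma~\ref{color} and (\ref{slowM}). By (\ref{slow2}), the
limit law at time $t$ is the same as at time $0$. For each continuous
$\varphi$ with compact support in $\R^3\times[-\infty,+\infty]$ we get
\begin{equation}\label{cond}
\la\varphi(\omega)Q'_k\ra=\lim E_w[\varphi(\omega^\circ)\hat Q_k],
\qquad
\la\varphi(\omega)\ra=\lim E_w[\varphi(\omega^\circ)],
\end{equation}
where
$\hat Q_k:=\epsilon^{-1}P_w(Y(t)=h^\circ_{x'}(t)+k\,|\,{\cal G})$.
Part (i) of Lemma~\ref{walker} gives $\hat Q_k\leq C$, whence
$Q'_k\leq C$.

Now fix $K,\eta>0$ and take $T$ and $\epsilon_0\leq1/16$ from part (ii).
Suppose that $\epsilon\leq\epsilon_0$ and $|k|\leq\epsilon^{-1/4}$, and
choose $t=T\epsilon^{-2}$ and $\ell=M_{i+1}(0)$. Then
$|\hat Q_k-1|\leq\eta$ unless one of three events occurs.
\begin{itemize}
\item
$|z_v(0)|>K/\epsilon$. This has probability at most $C/K+o(1)$ by
Proposition~\ref{force}.
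\item
Condition (\ref{env}) fails. At a time $t'\leq t$ its integrand is at most
twice the fraction of the $y\in S(v)$ with
$|h^\circ_y(t')-\ell-t'|>\epsilon^{-1/2}$. By Lemmas~\ref{mom}
and~\ref{color}, with (\ref{slowM}) and (\ref{slow2}), this fraction has
expectation at most $C\epsilon^{1/2}+o(1)$. By Markov's inequality the
event has probability at most $C\epsilon^{1/4}+o(1)$.
\item
$|h^\circ_{x'}(t)+k-\ell-t|>\epsilon^{-1/2}$. By the same estimates this
has probability at most $C\epsilon^{1/2}+o(1)$.
\end{itemize}
Taking the supremum over $|\varphi|\leq1$ in (\ref{cond}), we find
$\la|Q'_k-1|\ra\leq\eta+C/K+C\epsilon^{1/4}$. Since $K$ and $\eta$ are
arbitrary and $\epsilon_0$ depends only on them, this proves the
proposition. \qed

\subsection{Estimating the slope}

We first compute the lag of a short probe behind its pool.

\begin{prp}\label{lag}
We have $\la z^2\ra\leq Ca^2$ and $|\la z-\xi\ra+1/6|\leq\delta_1(a)$,
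where $\delta_1(a)$ depends only on $a$ and tends to $0$ as $a\to\infty$.
\end{prp}
\pf Write $\epsilon=\epsilon_u=1/a$ and $|z|_K:=\min(|z|,K)$. We use
(\ref{ident}) with $f'(z)=\sgn(z)|z|_K^2$. We have
$|f(z+1)-f(z)-f'(z)|\leq C(1+|z|_K)$. Also $sf'(z)\geq|z|_K^2-2\xi^2$,
because $s=\sgn z$ when $|z|>|\xi|$. So
$\epsilon\la|z|_K^2\ra\leq C+C\la|z|_K\ra$, and letting $K\to\infty$ gives
the first claim.

By dominated convergence, (\ref{ident}) now extends to $f(z)=z|z|$. For
this function $f'(z)=2|z|$ and $f(z+1)-f(z)=2|z|+\psi(z)$, where
\[
\psi(z):=\left\{\begin{array}{ll}
-1&\mbox{if }z\leq-1,\\
2(z+1)^2-1&\mbox{if }-1\leq z\leq0,\\
1&\mbox{if }z\geq0 .
\end{array}\right.
\]
Using $\la s\ra=0$, we obtain
\begin{equation}\label{key}
2\la s|z|\ra=\epsilon^{-1}\la\psi(z)-s\ra-\la s\psi(z)\ra .
\end{equation}
If $|J|>|\xi|+1$, then $s|z|=z$ and $\psi(z)=s$. On the complementary
event $|z|\leq2|\xi|+1$, and by Proposition~\ref{flat} this event has
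probability at most $C\epsilon(1+|\xi|)$ given $\xi$. With (\ref{ximom})
we get
\begin{equation}\label{easy}
|\la s|z|\ra-\la z\ra|\leq C\epsilon,
\qquad
|\la s\psi(z)\ra-1|\leq C\epsilon .
\end{equation}
The remaining term of (\ref{key}) is
\[
\epsilon^{-1}\la\psi(z)-s\ra
=\Big\la\sum_{k\in\Z}\big(\psi(\xi+k)-\sgn k\big)Q_k\Big\ra ,
\]
and only the $k$ with $|k|\leq|\xi|+1$ contribute. For
$1\leq K\leq\epsilon^{-1/4}$, replacing all the $Q_k$ by $1$ changes this
expression by at most $CK\delta(\epsilon)+C/K$, as one sees by separating
$|k|\leq K$ from $|k|>K$. This error tends to $0$ with $\epsilon$ if $K$
grows slowly enough. If $\theta$ is the fractional part of $\xi$, then
\[
\sum_{k\in\Z}\big(\psi(\xi+k)-\sgn k\big)
=2\lfloor\xi\rfloor+1+2\theta^2=2\xi+1-2\theta(1-\theta).
\]
Together with (\ref{key}) and (\ref{easy}), this shows that
$\la z-\xi\ra=-\la\theta(1-\theta)\ra$ up to an error $\delta_1(a)$ as in
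the statement. Finally $\theta$ is also the fractional part of $z$, and
(\ref{ident}) gives $\la f'(z)\ra=0$ for all smooth $f$ of period $1$. So
$\theta$ is uniform on $[0,1)$ and $\la\theta(1-\theta)\ra=1/6$. \qed

Next we show that a long probe aligns the short probe with the next pool.
For an integer $m\geq1$ we set $\delta_2:=(2m+1)\delta(\epsilon_v)$.

\begin{prp}\label{align}
There is an absolute constant $C_0$ such that, if
$C_0a\leq m\leq\epsilon_v^{-1/4}$ and $\delta_2\leq1$, then for large $q$
along our subsequence
\[
E\big[\,[|D|-m/2]^+\big]\leq Ca^2/m,
\qquad\mbox{and}\qquad
|\la\Delta\ra_0|\leq\delta_2+Ca^2/m .
\]
\end{prp}
\pf For $l\in\Z\cup\{\pm\infty\}$ put
\[
H(l):=\frac12\sum_{k\in\Z}\big(\sgn(l-k)+\sgn k\big)Q'_k .
\]
The conditional expectation of $\sigma+s'$ given $(z,\xi,\xi',D)$ is
$2\epsilon_vH(\Delta)$. So Proposition~\ref{limit} gives
\begin{equation}\label{Hbal}
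\la H(\Delta)\ra_0=0,\qquad\la\tau H(\Delta)\ra_1\leq0 .
\end{equation}
We have $H(0)=0$ and $H(l+1)-H(l)=(Q'_l+Q'_{l+1})/2$. Thus $H$ is
non-decreasing and $C$-Lipschitz, and
\begin{equation}\label{Hlin}
\max_{|l|\leq m}|H(l)-l|\leq\Theta:=\sum_{|k|\leq m}|Q'_k-1|,
\qquad\la\Theta\ra\leq\delta_2 .
\end{equation}
Put $\zeta:=1+|z|+|\xi'|$. Then $\Delta$ differs from $D$ by at most
$\zeta$, and $\la\zeta^2\ra\leq Ca^2$.

If $|D|\geq\zeta$, then $\Delta$ has the sign of $D$ and $|\tau|\geq1/2$,
so $\tau H(\Delta)\geq\frac12(\min(|D|,m)-\zeta-\Theta)$. If $|D|<\zeta$,
then $|H(\Delta)|\leq C\zeta$. In both cases
\[
\tau H(\Delta)\geq\tfrac12\min(|D|,m)-C\zeta-\Theta .
\]
By (\ref{Hbal}) we can choose an absolute $C_0\geq1$ such that
$\la\min(|D|,m)\ra_1\leq C_0a/4$. By the definition of $\la\cdot\ra_1$,
for large $q$,
\begin{equation}\label{Dbound}
E\big[(1+|D|)\min(|D|,m)\big]\leq\frac{C_0a}2\,E[1+|D|].
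\end{equation}
As $m\geq C_0a$, the event $\{|D|\geq C_0a\}$ carries at most half of
$E[1+|D|]$. Hence $E[1+|D|]\leq2(1+C_0a)$. Putting this back into
(\ref{Dbound}) gives $E[|D|\one_{\{|D|\geq m/2\}}]\leq Ca^2/m$, which
implies the first claim.

By Fatou's lemma the first claim also holds for $\la\cdot\ra_0$. Since
\[
[|\Delta|-m]^+\leq[|D|-m/2]^++[\zeta-m/2]^+,
\]
we get $\la[|\Delta|-m]^+\ra_0\leq Ca^2/m$. By (\ref{Hlin}) and the
Lipschitz bound,
$|H(\Delta)-\Delta|\leq\Theta+C[|\Delta|-m]^+$. The second claim then
follows from (\ref{Hbal}). \qed

We can now prove Theorem~\ref{thm2}. By (\ref{tele}),
$\pi(X)=E[\xi+D-\xi']$. The expectations of $\xi$ and $\xi'$ converge to
$\la\xi\ra_0$ and $\la\xi'\ra_0$ by Lemma~\ref{mom}. Under the hypotheses
of Proposition~\ref{align}, truncating $D$ at $\pm m/2$ gives
$\limsup|E[D]-\la D\ra_0|\leq Ca^2/m$. Since
$\xi+D-\xi'=\Delta-(z-\xi)$, Propositions~\ref{lag} and~\ref{align} yield,
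along our subsequence,
\begin{equation}\label{end1}
\limsup\Big|\pi(X)-\frac16\Big|
\leq\delta_1(a)+\frac{Ca^2}m+(2m+1)\,\delta\Big(\frac1{ab}\Big).
\end{equation}
By (\ref{tele}) and Jensen's inequality we also have
\begin{equation}\label{end2}
\pi\big([X-m]^+\big)
\leq E\big[\,[|D|-m/2]^++[|\xi|+|\xi'|-m/2]^+\big]\leq\frac{Ca^2}m .
\end{equation}
Given $\eta>0$, we choose first $a$, then $m$, and then $b$, so large that
Proposition~\ref{align} applies and the right hand sides of (\ref{end1})
and (\ref{end2}) are smaller than $\eta$. If no $q_0$ were suitable, there
would be a sequence of ratchets with $q\to\infty$, each violating the
conclusion of the theorem. But we have shown that (\ref{end1}) and
(\ref{end2}) hold along a subsequence of any such sequence. \qed

\section{Proofs of Theorems 1 and 3}\label{PT13}

We apply Theorem~\ref{thm2} with $\eta=1/24$, and we fix $a$, $b$, $m$ and
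a large admissible $q$. The degree $d=q^4$ is now fixed, and the constants
$c,C>0$ may depend on all these parameters. If $n_0$ is the number of
vertices of a module, a ratchet has $n=n_0WL$ vertices. We have
$\gap(h)\geq(L-1)X$ and
$X\leq\frac1{24}+m\one_{\{X>1/24\}}+[X-m]^+$. So, on every ratchet,
\begin{equation}\label{prob}
\pi\Big(\gap(h)\geq\frac{L-1}{24}\Big)\geq\frac1{24m}.
\end{equation}
It remains to study the geometry of ratchets. We will use two facts: each
bulk has isoperimetric number at least $d/5$, even after the switches, and
each vertex is joined to the bulk of its cell by a path of length at most
$3$ inside the cell.

\subsection{Bounding the resistances}

Take $k$ large, $L=2^k$ and $W=2k^2$, and number the cells from $0$ to
$2^k-1$. For each $0\leq j<k$ and each pair of cells whose numbers are
consecutive multiples of $2^j$, perform $k$ switches between these two
cells. We call the resulting $2k$ shunts a {\em bundle}. A cut between
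consecutive cells is crossed by at most one bundle for each $j$, hence by
at most $W$ shunts. A cell takes part in at most $W$ switches. Its bulk is
a regular graph with more than $4W$ vertices, so it contains a matching of
the required size. We have thus defined a ratchet.

By Cheeger's inequality~\cite{LP}, the Laplacian of each bulk has a
spectral gap at least $c$. For any probability vectors $\mu$ and $\mu'$ on
a bulk, there is then a unit flow from $\mu$ to $\mu'$ inside this bulk
with energy at most $C\sum_y(\mu(y)-\mu'(y))^2$.

Start from a bulk vertex in any cell. Erasing the nonzero binary digits of
the number of this cell, from the lowest to the highest, we reach the cell
$0$ through distinct cells and at most $k$ bundles. Send a unit flow along
this route to a fixed bulk vertex of the cell $0$, splitting it evenly in
each bundle. Each bundle contributes $1/(2k)$ to the energy. Each
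intermediate bulk contributes at most $C/k$, since the flow enters and
leaves it through uniform laws on $2k$ vertices. The first and the last
bulk contribute at most $C$. The total energy is bounded, so
${\cal R}(G)\leq C$ by Thomson's principle and the triangle inequality for
resistances~\cite{LP}.

Finally $n=2n_0k^22^k$, so that $L-1\geq cn/\ln^2n$. Theorem~\ref{thm1}
follows from (\ref{gff}) and (\ref{prob}). \qed

\noindent
{\bf Remark:} Each bulk has diameter $O(\ln k)$, so the same routes show
that these graphs have diameter $O(\ln n\ln\ln n)$. The gap therefore
admits no polynomial bound in terms of the diameter and $\ln n$ either.

\subsection{Estimating the expansion}

Take $L\geq2$, $W\geq W_0$ and a ratchet without shunts. The union of its
first $\lfloor L/2\rfloor$ cells shows that $\beta\leq C/L$.

Conversely, let $0<|T|\leq n/2$. Let $t_j\in\{0,1\}$ be a majority value
of $\one_T$ on $B_j$, and call a vertex $y\in V_j$ {\em exceptional} if
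$\one_T(y)\neq t_j$. By the expansion of the bulks, at most $Ce(T)$ bulk
vertices are exceptional. Any other exceptional vertex is within distance
$3$ of one of these, or of an edge leaving $T$. As the degree is fixed,
there are at most $Ce(T)$ exceptional vertices in all.

If all the $t_j$ are equal, the exceptional set is $T$ or its complement,
so $e(T)\geq c|T|$. Otherwise $t_j\neq t_{j+1}$ for some $j$. Each of the
$2bWq^2$ links between $V_j$ and $V_{j+1}$ then leaves $T$ or has an
exceptional end, so $e(T)\geq cW$, which is at least of order $|T|/L$. In
both cases we get $\beta\geq c/L$. Theorem~\ref{thm3} now follows from
(\ref{prob}), and from (\ref{energy}) for the upper bound in its last
assertion. \qed

\end{document}
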